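\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gl}{\mathbb{G}_{\log}}
\newcommand{\bx}{\overline{\square}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\letop}{\mathrm{l\acute et}}
\newcommand{\detop}{\mathrm{d\acute et}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SH}{\mathrm{SH}}
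\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\logDM}{\mathrm{logDM}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\R}{\mathrm R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}

\title[Logarithmic rigidity over an arbitrary base]
 {Logarithmic rigidity over an arbitrary base\\ and the Nisnevich comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove logarithmic Suslin rigidity for effective spectra without
transfers over every quasi-compact quasi-separated fs log scheme.
If \(\ell\) is invertible on the base, the \(\ell\)-complete effective
log \'etale motivic spectra are the \(\ell\)-complete hypersheaves on
the small log \'etale site. The underlying comparison already holds in
the Nisnevich topology. There an \(\ell\)-complete effective logarithmic
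spectrum is invariant under the affine line and under removal of the
horizontal boundary. In particular, logarithmic and Voevodsky effective
motives agree over every field when the coefficients are killed by an
invertible integer. The key is a criterion for affine-line invariance
that involves one translation of the projective line. Over an ordinary
base we also identify the dividing \'etale and log \'etale effective
spectra integrally.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Logarithmic motivic homotopy theory contracts the marked line
\(\bx=(\Pp^1,\{\infty\})\) in place of \(\A^1\) \cite{BPO,BPOh}.
It therefore contains coherent cohomology and other theories that are
not \(\A^1\)-invariant. We show that nothing of this kind survives
modulo a prime that is invertible on the base, and we determine the
resulting \'etale category.

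The base \(S\) is a quasi-compact, quasi-separated (qcqs) fine and
saturated (fs) log scheme. It is called \emph{ordinary} when its log
structure is trivial. \emph{Effective} means that the simplicial circle
is inverted and the projective line is not. The categories in the
statements below are defined in Section~\ref{sec:definitions}.

\subsection{Rigidity}

Let \(k\) be a field and let \(R\) be killed by an integer invertible
in \(k\). Chen proves the rigidity conjectures of Binda, Park, and
\O stv\ae r for log \'etale sheaves with transfers over \(k\). In
derived form they give
\(D(k_\et,R)\simeq\logDM^\eff_{\letop}(k,R)\).
\cite[Theorems~2.1 and~2.2]{Chen}

Two rigidity theorems without transfers are known over more general
bases. Bachmann treats \(\ell\)-complete \(\A^1\)-invariant spectra
over any ordinary \(\Z[1/\ell]\)-scheme. Park treats complexes over
finite-dimensional Noetherian fs log schemes. His category is
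stabilized with respect to \(\Pp^1\), and its objects are required to be
invariant under \(\A^1\) and under removal of the horizontal boundary.
\cite[Theorem~3.1]{Bachmann} \cite[Theorem~1.2]{ParkKet}

\medskip
\noindent\textbf{Rigidity over a logarithmic base
(Theorem~\ref{thm:rigidity}).}
For every \(S\) and every prime \(\ell\) invertible on \(S\),
restriction to the small log \'etale site is an equivalence
\[
 \logSH^\eff_{\letop}(S)^\wedge_\ell\xrightarrow{\sim}
 \Sp(S_{\letop})^\wedge_\ell .
\]
The only homotopy relation imposed on the left is the one for \(\bx\).
There are no transfers, no stabilization with respect to \(\Pp^1\), and
no Noetherian or dimension hypothesis. The forms for complexes and for
sheaves are Corollaries~\ref{cor:complexes} and~\ref{cor:sheaves}.

\subsection{The Nisnevich comparison}

Chen obtains \(\A^1\)-invariance by means of transfers and \'etale
descent. Neither is needed. Write \(\SH^\eff(S)\) for Park's
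\(\A^1\)-homotopy category of \(S^1\)-spectra over a log scheme
\cite{ParkA1}. For ordinary \(S\) it is the \(S^1\)-stable
Morel--Voevodsky category.

\medskip
\noindent\textbf{Nisnevich comparison (Theorem~\ref{thm:nisnevich}).}
If \(\ell\) is invertible on \(S\), then
\[
 \SH^\eff(S)^\wedge_\ell=\logSH^\eff(S)^\wedge_\ell .
\]
For ordinary \(S\) the equality holds only if \(\ell\) is invertible.
For \(k\) and \(R\) as above we deduce
\[
 \DM^\eff(k,R)\simeq\logDM^\eff_{\dNis}(k,R)
\]
without resolution of singularities (Corollary~\ref{cor:transfers}).
Chen's derived comparison is the \'etale localization of this
equivalence.

The closest earlier result is due to Burghardt. He shows that an
integer invertible on an ordinary base acts invertibly on the reduced
affine line in Annala--Iwasa spectra. Park identifies that category with
\(\logSH(S)\), so the comparison is known over ordinary bases after
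inverting \(\Pp^1\). Burghardt's proof ends by cancelling a factor
\(\Pp^1\), which cannot be done in the effective category.
\cite[Theorem~2.2.3]{Burghardt} \cite[Theorem~1.1]{ParkMS}
Related statements are known for \(K\)-theory, for reciprocity sheaves,
and for motives with modulus in characteristic zero.
\cite{Weibel} \cite[Theorem~3.5]{BCKS} \cite{Matsumoto}

Our proof has two independent parts. The first involves no log
structures.

\medskip
\noindent\textbf{Translation criterion (Theorem~\ref{thm:translation}).}
Let \(H\) be a Nisnevich sheaf of spectra on the smooth schemes over an
ordinary base. If \(z\mapsto z+1\) acts unipotently on the groups
\(\pi_iH(\Pp^1_X)\), then \(H/\ell\) is \(\A^1\)-invariant for every
invertible prime \(\ell\).
The proof uses Chen's cyclic function \((1-z^n)^{-1}\)
\cite[Proposition~4.4 and \S6.1]{Chen}. We replace his calculation with
transfers by the vanishing of a norm operator on the projective line
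relative to \(\{0,\infty\}\). The roots of unity are then removed by
Burghardt's excision argument \cite[Theorem~2.1.1]{Burghardt}.

\medskip
\noindent\textbf{Removal of the boundary (Theorem~\ref{thm:vertical}).}
With integral coefficients, a dividing Nisnevich sheaf invariant under
both \(\A^1\) and \(\bx\) is invariant under removal of the horizontal
boundary. For log \'etale cohomology this invariance is the main
technical result of \cite{ParkKet}. We derive it from a calculation on
logarithmic annuli of arbitrary rational radii. The calculation is an
analogue of the one for rigid analytic annuli in \cite{Ayoub}.

\subsection{Change of topology}

Chen also shows that dividing \'etale and log \'etale effective motives
with transfers agree over a field \cite[Theorem~2.3]{Chen}. His proof
uses the transpose of a power map.

\medskip
\noindent\textbf{Change of topology (Theorem~\ref{thm:topology}).}
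For every ordinary \(S\),
\[
 \logSH^\eff_{\letop}(S)=\logSH^\eff_{\detop}(S).
\]
Descent is a condition on the underlying presheaf, so this contains the
statement with transfers for every coefficient ring.

Section~\ref{sec:definitions} fixes the notation and states the
theorems. Sections~\ref{sec:line} and~\ref{sec:boundary} prove the
Nisnevich comparison. Sections~\ref{sec:rigidity}
and~\ref{sec:topology} treat rigidity and change of topology, and
Section~\ref{sec:consequences} gives the consequences for complexes and
sheaves.

\section{Sites, categories, and statements}\label{sec:definitions}

\subsection{Log schemes and topologies}

All log schemes are qcqs and fs, with charts on Zariski opens. Fiber
products are taken among fs log schemes. We write \(\underline X\) for
the underlying scheme, \(X^\circ\) for the locus of trivial log
structure, and \(\overline M_X=M_X/\mathcal O_X^\times\). For an fs
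monoid \(P\), the log scheme \(\A_P\) is \(\Spec\Z[P]\) with chart
\(P\). The schemes \(\A^1\), \(\Pp^1\), and \(\Gm\) carry the trivial
log structure.

Let \(\lSm/S\) be the category of finitely presented log smooth schemes
over \(S\). The topologies \(\dNis\), \(\detop\), and \(\letop\) are
generated by dividing covers together with strict Nisnevich, strict
\'etale, and Kummer \'etale covers, respectively \cite{BPO,BPOh}. Log
blow-ups are dividing covers. The small site \(S_{\letop}\) consists of
the log \'etale objects of \(\lSm/S\).

For \(X\in\lSm/S\), let \(X-\partial_SX\) be the open set of points
\(x\) at which the image of \(\overline M_S\) lies in no proper face of
\(\overline M_{X,x}\). Its complement is the \emph{horizontal boundary}.
If \(S\) is ordinary, then \(X-\partial_SX=X^\circ\).

\subsection{Effective spectra}

A presheaf \(F\) is \emph{\(I\)-invariant} if \(F(X)\to F(X\times I)\)
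is an equivalence for all \(X\). The category \(\logSH^\eff(S)\)
consists of the \(\bx\)-invariant dividing Nisnevich sheaves of spectra
on \(\lSm/S\). For \(t=\detop,\letop\), its full subcategory of
\(t\)-hypersheaves is \(\logSH^\eff_t(S)\). A hypersheaf vanishes when
its homotopy sheaves do.

The category \(\SH^\eff(S)\) consists of the \(\A^1\)-invariant dividing
Nisnevich sheaves with \(F(X)\simeq F(X-\partial_SX)\) for all \(X\).
It is contained in \(\logSH^\eff(S)\), because
\(X\times\bx\) and \(X\times\A^1\) agree outside their horizontal
boundaries. For ordinary \(S\), the rule \(F(X)=H(X^\circ)\) identifies
it with the \(\A^1\)-invariant Nisnevich sheaves \(H\) on \(\Sm/S\).

Write \(\Sp(S_{\letop})\) for the hypersheaves of spectra on the small
site. Restriction to that site is \(\eta^*\). Its left adjoint on
hypersheaves is \(\eta_\sharp\). The restriction of \(\eta_\sharp G\) to
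\(X_{\letop}\) is the pullback of \(G\) along \(X\to S\). In particular
\(\eta^*\eta_\sharp G\simeq G\).

The cofiber of multiplication by \(\ell\) on \(F\) is \(F/\ell\). It is
killed by \(\ell^2\). The decoration \((-)^\wedge_\ell\) selects the
\(\ell\)-complete objects. A map between such objects is an equivalence
if it is one modulo \(\ell\).

\begin{theorem}[Translation criterion]\label{thm:translation}
Let \(B\) be a qcqs scheme and \(H\) a Nisnevich sheaf of spectra on
\(\Sm/B\). Put \(\tau(z)=z+1\). Suppose that for each \(X\) and \(i\)
some power of \(\tau^*-1\) vanishes on \(\pi_iH(\Pp^1_X)\). Then
\(H/\ell\) is \(\A^1\)-invariant for every prime \(\ell\) invertible
on \(B\).
\end{theorem}

Translations are \(\A^1\)-homotopic to the identity. For
\(\ell\)-complete \(H\) the hypothesis is therefore equivalent to
\(\A^1\)-invariance.

\begin{theorem}[Removal of the boundary]\label{thm:vertical}
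Every \(\A^1\)-invariant object of \(\logSH^\eff(S)\) belongs to
\(\SH^\eff(S)\).
\end{theorem}

\begin{theorem}[Nisnevich comparison]\label{thm:nisnevich}
If \(\ell\) is invertible on \(S\), then
\(\SH^\eff(S)^\wedge_\ell=\logSH^\eff(S)^\wedge_\ell\).
The converse holds for ordinary \(S\).
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigidity}
If \(\ell\) is invertible on \(S\), then
\[
 \eta^*:\logSH^\eff_{\letop}(S)^\wedge_\ell\longrightarrow
        \Sp(S_{\letop})^\wedge_\ell
\]
is an equivalence, with inverse \(G\mapsto(\eta_\sharp G)^\wedge_\ell\).
\end{theorem}

\begin{theorem}[Change of topology]\label{thm:topology}
If \(S\) is ordinary, every object of \(\logSH^\eff_{\detop}(S)\) is a
log \'etale hypersheaf.
\end{theorem}

\section{Translations and the affine line}\label{sec:line}

Call a presheaf \(H\) on \(\Sm/B\) \emph{translation invariant} if
\(\tau^*=1\) on every \(\pi_iH(\Pp^1_X)\). We write pullbacks of
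homotopy classes as substitutions. Thus \(s(0)\) is the restriction of
\(s\) to the zero section.

\begin{lemma}\label{lem:matrices}
Let \(H\) be translation invariant and let \(u\) be a unit on \(X\).
Then \(z\mapsto-1/z\) and \(z\mapsto u^2z\) act trivially on
\(\pi_iH(\Pp^1_X)\). Every class \(s\) in this group satisfies
\(s(0)=s(\infty)\).
\end{lemma}

\begin{proof}
The matrices acting trivially form a normal subgroup of
\(\mathrm{GL}_2(\mathcal O(X))\). It contains the elementary matrix
\(E_{12}(1)\), hence its conjugates \(E_{12}(u)\) and
\(E_{21}(-u^{-1})\). The product \(E_{12}(u)E_{21}(-u^{-1})E_{12}(u)\)
acts by \(z\mapsto-u^2/z\). For \(u=1\) this exchanges \(0\) and
\(\infty\). The composite of the maps for \(u\) and for \(1\) is
\(z\mapsto u^2z\).
\end{proof}

\subsection{Proof of the criterion}

Fix \(H\) and \(\ell\) as in Theorem~\ref{thm:translation}, and put
\(G=H/\ell\).

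\begin{lemma}\label{lem:unipotent}
The sheaf \(G\) is translation invariant.
\end{lemma}

\begin{proof}
The group \(V=\pi_iG(\Pp^1_X)\) is an extension of a subgroup of
\(\pi_{i-1}H(\Pp^1_X)\) by a quotient of \(\pi_iH(\Pp^1_X)\). Hence
\((\tau^*-1)^e=0\) on \(V\) for some \(e\). Let \(1+\nu\) be the action
of \(z\mapsto z+\ell^{-k}\). This map is conjugate to \(\tau\) by a
scaling, so \(\nu^e=0\) for every \(k\). Therefore
\[
 \tau^*=(1+\nu)^{\ell^k}=1+\sum_{0<j<e}\binom{\ell^k}{j}\nu^j .
\]
For large \(k\) all these binomial coefficients are divisible by
\(\ell^2\), which kills \(V\).
\end{proof}

Put \(n=\ell^5\), and let \(\Phi\) be the cyclotomic polynomial of
order \(\ell n\).

\begin{proposition}\label{prop:cyclic}
Suppose that \(\Phi\) has a root \(\xi\) in \(\mathcal O(X)\). Then
\(s(1)=s(0)\) for every \(s\in\pi_iG(\A^1_X)\).
\end{proposition}

\begin{proof}
The unit \(\zeta=\xi^\ell\) is a square. This is clear for \(\ell=2\),
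and for odd \(\ell\) it has odd order. Since \(\ell\) is invertible,
the divisor \(D=\{z^n=1\}\) in \(\Pp^1_X\) is the disjoint union of the
sections \(\zeta^j\), \(0\leq j<n\). Put \(U=\Pp^1_X-D\) and
\(\partial=\{0,\infty\}\times X\). The inclusion \(\partial\subset U\)
gives a map of fiber sequences
\[
\begin{matrix}
 G_D&\longrightarrow&G(\Pp^1_X)&\longrightarrow&G(U)\\
 \downarrow&&\|&&\downarrow\\
 W&\longrightarrow&G(\Pp^1_X)&\longrightarrow&G(\partial).
\end{matrix}
\]
It is equivariant for \(z\mapsto\zeta z\). Write \(\delta\) and
\(\delta'\) for the connecting maps of the two rows, and \(\gamma\)
for the left vertical map.

In the exact sequence
\[
 \pi_iG(\partial)\xrightarrow{\delta'}\pi_{i-1}W
 \longrightarrow\pi_{i-1}G(\Pp^1_X)
\]
both outer groups are killed by \(\ell^2\). The action of \(\zeta\) on
the first is trivial because \(\partial\) is fixed. It is trivial on
the last by Lemmas~\ref{lem:matrices} and~\ref{lem:unipotent}. Hence
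\(\pi_{i-1}W\) is killed by \(\ell^4\), and \(\nu=\zeta^*-1\) has square
zero on it. The norm operator on this group therefore vanishes:
\begin{equation}\label{eq:norm}
 \sum_{j=0}^{n-1}(\zeta^*)^j=n+\binom n2\nu=0 .
\end{equation}

The function \(\varphi=(1-z^n)^{-1}\) on \(U\) is invariant under
\(\zeta\), with \(\varphi(0)=1\) and \(\varphi(\infty)=0\). Put
\(b=\varphi^*s\). By Zariski descent, \(G_D\) is the direct sum of the
spectra of sections with support in the \(n\) components of \(D\). The
powers of \(\zeta\) permute these summands simply transitively. The
invariant class \(\delta b\) is thus \(\sum_j(\zeta^*)^jc\), where
\(c\) is one of its components. By \eqref{eq:norm},
\[
 \delta'(b|_\partial)=\gamma\delta b=\sum_j(\zeta^*)^j\gamma c=0 .
\]
So \(b|_\partial\) extends to \(\Pp^1_X\). Lemma~\ref{lem:matrices}
gives \(b(0)=b(\infty)\), which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
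Let \(K(X)\) be the fiber of the zero-section map
\(G(\A^1_X)\to G(X)\). The sheaf \(K\) is a retract of
\(G(\A^1\times-)\), so it is translation invariant. For
\(s\in\pi_iK(X)\), the class
\[
 \widetilde s(y)=s(ty)\in\pi_iK(\A^1_y\times X)
\]
satisfies \(\widetilde s(1)=s\) and \(\widetilde s(0)=0\).
Proposition~\ref{prop:cyclic} over \(\A^1_t\times X\) therefore shows
that \(K(X)=0\) whenever \(\Phi\) has a root on \(X\).

For general \(X\), let \(Z\subset\Pp^1_X\) be the zero scheme of
\(\Phi\). It is finite \'etale over \(X\). Let \(V\) be obtained from
\(\Pp^1_Z\) by removing the complement of the diagonal in
\(Z\times_XZ\). The \'etale map \(V\to\Pp^1_X\) is an isomorphism over
\(Z\), and \(K\) vanishes on every open of \(V\). Nisnevich excision
gives
\[
 K(\Pp^1_X)\xrightarrow{\sim}K(\Pp^1_X-Z).
\]
The function \(1/\Phi\) on \(\Pp^1_X-Z\) has the values \(1\) at \(0\)
and \(0\) at \(\infty\). The pullback of \(\widetilde s\) along this
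function extends to \(\Pp^1_X\). By Lemma~\ref{lem:matrices} we have
\(\widetilde s(1)=\widetilde s(0)\), so \(s=0\).
\end{proof}

\subsection{Logarithmic spectra}

For \(F\in\logSH^\eff(S)\) and \(X\in\lSm/S\), let \(F_X\) be the
Nisnevich sheaf \(V\mapsto F(V\times_{\underline X}X)\) on
\(\Sm/\underline X\). The next two lemmas adapt
\cite[Lemmas~2.8 and~3.3 and Proposition~3.5]{Chen}.

\begin{lemma}\label{lem:log-translation}
The sheaf \(F_X\) is translation invariant.
\end{lemma}

\begin{proof}
For \(Y\in\lSm/S\), the presheaf \(F(Y\times-)\) belongs to
\(\logSH^\eff(\Spec\Z)\). It suffices to show that such an object
sends \(\tau\) to the identity. It inverts blow-ups of smooth pairs
along smooth centers that lie in the boundary and have normal crossings
with it \cite[Theorem~3.3.3]{BPOh}.

Consider the rational map \(z+y\) from \(\Pp^1_z\times\bx_y\) to
\(\Pp^1\). With \(u=1/z\) and \(w=1/y\) it is \((u+w)/uw\). Blow up
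\(u=w=0\), and then the section \(u/w=-1\) of the exceptional divisor.
Both centers are of the stated kind, and the map extends to the
resulting pair \(W\). The projection \(W\to\Pp^1_z\) is therefore
inverted. The sections \(y=0\) and \(y=1\) lift to \(W\) and induce its
inverse. Their composites with the extended map are the identity and
\(\tau\).
\end{proof}

Put \(L=(\Pp^1,\{0,\infty\})\). The maps \(z\mapsto z^j\), \(j\in\Z\),
are endomorphisms of \(L\).

\begin{lemma}\label{lem:powers}
Let \(s\in\pi_iF(X\times L)\).
\begin{enumerate}
\item For a unit \(u\) on \(X\), one has
 \(s(u^2z)-s(z)=s(u^2)-s(1)\).
\item For \(j\in\Z\), one has \(s(z^{j+2})-s(z^j)=s(z^2)-s(1)\).
\item If \(-1\) is a square on \(X\), then \(s(z^{-1})+s(z)=2s(1)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The four markings of \(\Pp^1\) by subsets of \(\{0,\infty\}\) form a
square. Over each standard affine chart two parallel arrows are
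identities. Hence \(F(X\times-)\) takes the square to a pullback. The
two singly marked lines are copies of \(\bx\), so we obtain an exact
sequence
\[
 0\longrightarrow\pi_iF(X)\longrightarrow\pi_iF(X\times L)
 \xrightarrow{\delta}\pi_{i-1}F(X\times\Pp^1).
\]
The map \(\delta\) commutes with scalings. It anticommutes with
inversion, which transposes the square. By Lemmas~\ref{lem:matrices}
and~\ref{lem:log-translation}, it kills the left sides of (1) and (3).
These classes come from \(X\) and are computed by setting \(z=1\).

Removing the marked points maps the square to the Mayer--Vietoris
square of the two affine lines. So \(\delta\) factors through
\(\pi_iF(X\times\Gm)\), and restriction from \(L\) to \(\Gm\) is
injective. To get (2), apply (1) over \(X\times\Gm\) with the universal
unit \(u\) and set \(z=u^j\).
\end{proof}

\section{Annuli and removal of the boundary}\label{sec:boundary}

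\subsection{Logarithmic annuli}

Let \(\Gl\) be the presheaf \(U\mapsto\Gamma(U,M_U^\gp)\). Write
\(v(z)\) for the class of \(z\) in \(\overline M_U^\gp\otimes\Q\). We
write this group additively and order it by the cone generated by
\(\overline M_U\). A \emph{slope} on \(Y\in\lSm/S\) is a section
\[
 f=\frac{v(b)-v(c)}m,\qquad b,c\in\Gamma(Y,M_Y),\quad m\geq1 .
\]
For slopes \(f\leq g\), where \(f=-\infty\) and \(g=\infty\) are also
allowed, define
\[
 Y[f,g]=\{z: f\leq v(z)\leq g\}\ \subset\ Y\times\Gl .
\]
Thus \(Y[0,\infty]=Y\times\A_\N\) and \(Y[0,0]=Y\times\Gm\).

Suppose that \(f\) and \(g\) are not both infinite, and that they come
from \(P^\gp\otimes\Q\) for a homomorphism \(P\to\Gamma(Y,M_Y)\) from an
fs monoid. Then
\begin{equation}\label{eq:annulus}
 Y[f,g]=Y\times_{\A_P}\A_Q .
\end{equation}
Here \(Q\) is the saturation in \(P^\gp\oplus\Z\) of the monoid
generated by \(P\), \((-mf,m)\), and \((mg,-m)\). The integer \(m\) is a
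common denominator, and a generator with infinite slope is omitted.
The scheme \eqref{eq:annulus} is log smooth over \(Y\).

Extend a sheaf \(F\) to presheaves of sets by taking limits. Any two
sections of \(M^\gp\) become comparable on the two standard opens of a
log blow-up. For finite \(f\leq g\), the subpresheaves \(Y[-\infty,g]\)
and \(Y[f,\infty]\) therefore cover \(Y\times\Gl\). This gives
\begin{equation}\label{eq:mv}
 F(Y\times\Gl)\simeq
 F(Y[-\infty,g])\times_{F(Y[f,g])}F(Y[f,\infty]).
\end{equation}

\begin{proposition}\label{prop:annuli}
If \(F\in\logSH^\eff(S)\) is \(\A^1\)-invariant, then
\(F(Y\times\Gl)\to F(Y[f,g])\) is an equivalence for all \(f\leq g\).
\end{proposition}

\begin{proof}
By \eqref{eq:mv} and inversion of \(z\), it suffices to treat
\(g=\infty\). The charts \(\A^1\) and \(\A_\N\) of \(\bx\) meet in
\(\Gm\), and \(F(Y\times\bx)\simeq F(Y\times\A^1)\). Mayer--Vietoris
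gives
\begin{equation}\label{eq:punctured}
 F(Y\times\A_\N)\simeq F(Y\times\Gm),\qquad
 F(Y\times L)\simeq F(Y\times\A_\N)
\end{equation}
for every \(Y\). With \eqref{eq:mv} this proves the assertion for
\(f=0\). Multiplication by \(b\) then proves it for \(f=v(b)\).

Let \(D=Y[f,\infty]\) for an arbitrary slope \(f\). The monoid
\(\A_\N\) acts by \(\alpha:D\times\A_\N\to D\),
\((z,\lambda)\mapsto\lambda z\). For \(s\in\pi_iF(D)\), put
\(s'=\alpha^*s\). Lemma~\ref{lem:powers}(2) and \eqref{eq:punctured},
both applied over \(D\), give
\[
 s'(\lambda^4)-2s'(\lambda^2)+s'(1)=0 .
\]
For \(t\in\Gamma(Y,M_Y)\), let \(\beta\) be the endomorphism
\(z\mapsto t^2z\) of \(D\). Setting \(\lambda=t\) gives
\((\beta^*-1)^2s=0\). Hence \(F(\beta)\) is an equivalence.

Now write \(f=(v(b)-v(c))/m\) and take \(t=bc\). Then
\(f\leq v(b)\leq f+2v(t)\). Multiplication by \(t^2\) maps
\(Y[f,\infty]\) into its subobject \(Y[v(b),\infty]\). Both composites
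of this map with the inclusion are endomorphisms \(\beta\) as above.
The inclusion is thus inverted by \(F\), and we are reduced to the
slope \(v(b)\).
\end{proof}

\subsection{The horizontal boundary}

We use the common-neighborhood argument of Morel and Voevodsky
\cite[\S3, Lemma~2.28]{MV} in the following form.

\begin{lemma}\label{lem:excision}
Let \(E\to Y\) be a morphism of log schemes. Let
\(Z\subset\underline E\) be a finitely presented closed subscheme such
that \(Z\to\underline Y\) is a closed immersion. Let \(C\) be a
Nisnevich sheaf of spectra on the strict \'etale \(E\)-schemes that
vanishes on all those lying over \(E-Z\). If \(C(E\times_YY')=0\) for
every strict \'etale \(Y'\to Y\), then \(C=0\).
\end{lemma}

\begin{proof}
By Zariski descent it suffices to evaluate on a quasi-compact open
\(X\) of an affine \'etale \(E\)-scheme lying over an affine open of
\(Y\). Then \(X_Z=X\times_EZ\) is separated over \(Z\), and it lifts to
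a strict \'etale \(Y'\to Y\) \cite[Tag~04D1]{Stacks}. Put
\(E'=E\times_YY'\). The part of \(X\times_EE'\) over \(Z\) is
\(X_Z\times_ZX_Z\). Remove from it the complement of the diagonal. The
remaining open \(W\subset X\times_EE'\) is \'etale over \(X\) and
\(E'\), and both maps are isomorphisms over \(Z\). Excision gives
\(C(X)\simeq C(W)\simeq C(E')=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
We must show that \(\fib(F(X)\to F(X-\partial_SX))\) vanishes. This
fiber satisfies Zariski descent in \(X\).

\smallskip
\noindent\emph{Reduction to a toric chart.}
Near a point of \(X\) and its image, choose charts \(Q_0\) and \(P\)
given by the stalks of \(\overline M_X\) and \(\overline M_S\). Let
\(\theta:P\to Q_0\) be the induced map. The two resulting maps
\(P\to M_X\) differ by a homomorphism \(P^\gp\to\mathcal O_X^\times\).
Thus \(X\to S\) has the chart
\[
 P\longrightarrow Q=Q_0\oplus P^\gp,\qquad a\longmapsto(\theta(a),a),
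\]
and \(Q^\gp/P^\gp\) is free. Let \(T\) be the torus with this character
group. It acts on \(E=S\times_{\A_P}\A_Q\) over \(S\), and the action
gives a strict map \(X\times T\to E\). The induced map on relative log
differentials is split injective, since its component along \(T\) is
an isomorphism. The map is therefore smooth
\cite[Propositions~3.8 and~3.12]{Kato}. The fiber for \(X\) is a
retract of the fiber for \(X\times T\). After localizing on
\(X\times T\) and replacing \(S\) by \(S\times\A^d\), we may assume
that \(X\) is strict \'etale over \(E\).

\smallskip
\noindent\emph{Reduction to one stratum.}
The strata of \(\A_Q\) correspond to the faces of the cone
\(\Hom(Q,\mathbb R_{\geq0})\). The horizontal boundary is the preimage
of the strata whose face has an extremal ray vanishing on \(P\). Remove
these strata in order of decreasing dimension of the face. By
Mayer--Vietoris, each step can be checked on the affine chart of the
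face being removed, and we replace \(Q\) by the monoid of that chart.
We may thus assume that an extremal ray, with primitive generator
\(h:Q\to\N\), vanishes on \(P\). Let \(Z\subset\underline E\) be the
preimage of the closed stratum \(\Spec\Z[Q^\times]\). We have to prove
that removing the preimage of \(Z\) does not change \(F(X)\).

The facet \(P'=h^{-1}(0)\) contains \(P\) and \(Q^\times\), and we may
write \(Q^\gp=P'^{\,\gp}\oplus\Z\) with second coordinate \(h\). The
scheme \(Y=S\times_{\A_P}\A_{P'}\) is log smooth over \(S\). The
projection \(E\to Y\) maps \(Z\) isomorphically onto the preimage
\(Z_Y\) of the closed stratum of \(\A_{P'}\). Apply
Lemma~\ref{lem:excision} to the sections of \(F\) with support in
\(Z\). After replacing \(Y\) by a strict \'etale \(Y\)-scheme, it
remains to show that \(F(E)\simeq F(E-Z)\).

\smallskip
\noindent\emph{The closed stratum.}
Choose \(e_j=(a_j,m_j)\) with \(m_j>0\), for \(1\leq j\leq r\), which
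together with \(P'\) generate \(Q\). Put \(f_j=-v(a_j)/m_j\). Then
\(E\subset Y\times\Gl\) is defined by the inequalities \(v(z)\geq f_j\).
Let \(E_0\subset E\) be the open set where some \(e_j\) is a unit. If
\(f_j\) is the largest of the slopes on \(V\in\lSm/Y\), then
\[
 E\times_YV=V[f_j,\infty],\qquad E_0\times_YV=V[f_j,f_j].
\]
In this case \(F(E\times_YV)\simeq F(E_0\times_YV)\) by
Proposition~\ref{prop:annuli}. A largest slope exists Zariski locally on
a log blow-up, so the equivalence holds for all \(V\) by descent.

Finally, \(E-Z\) is the union of \(E_0\) and \(E\times_Y(Y-Z_Y)\).
The case \(V=Y-Z_Y\) and Mayer--Vietoris give \(F(E-Z)\simeq F(E_0)\).
The case \(V=Y\) gives \(F(E)\simeq F(E_0)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nisnevich}]
Let \(F\in\logSH^\eff(S)\) be \(\ell\)-complete, with \(\ell\)
invertible. By Lemma~\ref{lem:log-translation} and
Theorem~\ref{thm:translation}, each \(F_X/\ell\) is
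\(\A^1\)-invariant. Hence so is \(F\), and Theorem~\ref{thm:vertical}
applies.

For ordinary \(S\), the objects of \(\logSH^\eff(S)\) are the strict
Nisnevich sheaves on smooth pairs that are invariant under all
\((\Pp^d,\Pp^{d-1})\) \cite[Corollary~3.4.7]{BPOh}. One such sheaf is
\(X\mapsto\R\Gamma(\underline X,\mathcal O)/\ell\). Over an affine open
\(\Spec A\) of \(S\), its \(\pi_0\) on the affine line is
\((A/\ell)[t]\). It is therefore \(\A^1\)-invariant only if \(\ell\) is
invertible.
\end{proof}

\section{Rigidity over a logarithmic base}\label{sec:rigidity}

In this section \(\ell\) is invertible on all schemes. Put
\[
 \mathcal R(S)=\logSH^\eff_{\letop}(S)^\wedge_\ell,\qquad
 \mathcal D(S)=\Sp(S_{\letop})^\wedge_\ell .
\]

\subsection{Cohomological inputs}\label{sec:inputs}

The proof rests on the following results.
\begin{enumerate}
\item \emph{Ordinary rigidity.} For a scheme \(B\), pullback identifies
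 the \(\ell\)-complete hypersheaves of spectra on \(B_\et\) with the
 \(\ell\)-complete \(\A^1\)-invariant \'etale hypersheaves on
 \(\Sm/B\) \cite[Theorem~3.1]{Bachmann}.
\item \emph{Invariance of cohomology.} For Noetherian \(X\) and a sheaf
 \(A\) of \(\Z/\ell^k\)-modules on \(X_{\letop}\), pullback gives
 \(\R\Gamma_{\letop}(X,A)\simeq\R\Gamma_{\letop}(X\times\bx,\pr^*A)\)
 \cite[\S5 and Lemma~9.1]{ParkKet}.
\item \emph{Approximation.} Let \(S\) be affine with a chart \(P\).
 Write \(S=\lim S_\alpha\), using the finitely generated subrings that
 contain \(1/\ell\) and the image of \(P\), with the log structures
 defined by \(P\). Then \(\lSm/S\) and \(S_{\letop}\) are the filtered
 colimits of the corresponding categories over the \(S_\alpha\)
 \cite[Theorems~1.1 and~4.6]{Olsson}. Covers descend to a finite stage,
 since they are refined by composites of log blow-ups and Kummer
 \'etale covers.
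\item \emph{Cohomological dimension.} If all stalks of
 \(\overline M_U^\gp\) have rank at most \(r\), the Kummer \'etale
 \(\ell\)-cohomological dimension of \(U\) exceeds that of
 \(\underline U_\et\) by at most \(r\). Log \'etale cohomology of \(U\)
 is the filtered colimit of the Kummer \'etale cohomology of its log
 blow-ups \cite[\S\S4.7 and~9]{Illusie} \cite[\S\S5 and~7]{Nakayama}.
\end{enumerate}

Let \(F\in\mathcal R(S)\) be killed by a power of \(\ell\). Write
\(\mathcal F_X\) for its restriction to the small strict \'etale site of
\(X\), regarded as a hypersheaf on \(\underline X_\et\). By
Theorem~\ref{thm:nisnevich}, input (1) applies to \(F_X\). That
equivalence commutes with smooth pullback, and its inverse is
restriction. Hence
\begin{equation}\label{eq:smooth}
 \varphi^*\mathcal F_X\simeq\mathcal F_V
 \qquad\text{for every strict smooth }\varphi:V\to X .
\end{equation}

\subsection{Conservativity of restriction}

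A slope whose denominator is a residue characteristic cannot be made
integral by a Kummer \'etale cover. The next lemma treats these slopes
by means of the torus action.

\begin{lemma}\label{lem:vanishing}
Let \(F\) be as above, and suppose that it vanishes on \(Y_{\letop}\).
Let \(P\) be a chart of \(Y\). Let \(f\leq g\) be slopes from
\(P^\gp\otimes\Q\), not both infinite, with \(g-f\) in the cone
generated by \(P\) if both are finite. Then \(\mathcal F_E=0\) for
\(E=Y[f,g]\).
\end{lemma}

\begin{proof}
For strict \'etale \(Y'\to Y\), Proposition~\ref{prop:annuli} and
\eqref{eq:smooth} give
\begin{equation}\label{eq:global}
 F(Y'[f,g])\simeq F(Y'\times\Gm)=0 .
\end{equation}

First suppose \(f=g=v(a)/m\) with \(a\in P^\gp\). If \(m=1\), then
\(E\cong Y\times\Gm\) and \eqref{eq:smooth} applies. If a factor \(m'\)
of \(m\) is invertible on \(Y\), multiplication by \(m'\) on \(P\)
defines a Kummer \'etale cover \(Y_1\to Y\). On \(Y_1\) the denominator
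is \(m/m'\). The terms of the \v Cech nerve are strict \'etale over
\(Y_1\), so the assertion for \(Y_1\) implies the one for \(Y\).
Zariski locally at most one prime factor \(p\) of \(m\) is not
invertible. We may therefore assume that \(m\) is a power of \(p\), and
the assertion is known over \(Y[1/p]\). Thus \(\mathcal F_E\) is the
direct image of a hypersheaf \(\mathcal G\) on the reduction of
\(\underline E\) modulo \(p\).

Consider the unit \(u=z^m/a\) on \(E\). The monoid \(Q\) of
\eqref{eq:annulus} satisfies \(mQ\subset P\oplus\Z u\subset Q\). Modulo
\(p\), the map \(\underline E\to\underline Y\times\Gm\) given by \(u\)
is therefore a universal homeomorphism. By topological invariance we
may regard \(\mathcal G\) as a hypersheaf on \(Y_p\times\Gm\), where
\(Y_p=\underline Y\otimes\mathbb F_p\). Let
\(\varpi:Y_p\times\Gm\to Y_p\) be the projection. By \eqref{eq:global},
\(\varpi_*\mathcal G=0\).

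The action map \(\Gm\times E\to E\) and the projection are strict
smooth. By \eqref{eq:smooth} they give equivalent pullbacks of
\(\mathcal F_E\). In the coordinate \(u\) the action is
\((\lambda,u)\mapsto\lambda^mu\). Restricting to \(u=1\), we obtain
\[
 \psi^*\mathcal G\simeq\varpi^*\mathcal G_1 ,
\]
where \(\psi\) is the \(m\)-th power map of \(Y_p\times\Gm\) and
\(\mathcal G_1=\mathcal G|_{u=1}\). The map \(\psi\) is a universal
homeomorphism over \(Y_p\). Hence
\(\varpi_*\varpi^*\mathcal G_1\simeq\varpi_*\mathcal G=0\). The unit
section makes \(\mathcal G_1\) a retract of this object. So
\(\mathcal G_1=0\), and then \(\mathcal G=0\).

For general \(f\leq g\), let \(Z\subset\underline E\) be defined by the
monomials in \(Q\) with nonzero \(\Z\)-component. The hypothesis on
\(g-f\) gives \(Q\cap P^\gp=P\), so \(Z\to\underline Y\) is a closed
immersion. The complement \(E-Z\) is the union of the opens \(Y[f,f]\)
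and \(Y[g,g]\), omitting one whose slope is infinite. By the first case
\(\mathcal F_E\) vanishes there. Lemma~\ref{lem:excision} and
\eqref{eq:global} finish the proof.
\end{proof}

\begin{proposition}\label{prop:conservative}
The functor \(\eta^*:\mathcal R(S)\to\mathcal D(S)\) is conservative.
\end{proposition}

\begin{proof}
Suppose \(\eta^*F=0\). We may replace \(F\) by \(F/\ell\). We prove
\(F(X)=0\) by induction on the relative dimension \(d\) of \(X/S\), the
case \(d=0\) being the hypothesis. Since \(F\) is a hypersheaf, it
suffices to give every \(X\) of relative dimension \(d\) a log \'etale
cover on whose members \(F\) vanishes.

Strict \'etale locally, \(X\) is strict \'etale over
\(S\times_{\A_{P_0}}\A_Q\). Here \(P_0\subset Q\) are fs monoids, and
\(Q^\gp/P_0^\gp\) has rank \(d\) and torsion of invertible order
\cite[Theorem~3.5]{Kato}. Choose \(d-1\) elements of \(Q\) that are
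independent modulo \(P_0^\gp\). Let \(P\) consist of the elements of
\(Q\) having a positive multiple in the group generated by these and
\(P_0\). Then
\[
 Q^\gp\cong P^\gp\oplus\Z,\qquad Q\cap P^\gp=P,
\]
and \(Y=S\times_{\A_{P_0}}\A_P\) is log smooth of relative dimension
\(d-1\). Generators of \(Q\) describe \(Y\times_{\A_P}\A_Q\) by finitely
many inequalities \(f_j\leq v(z)\) and \(v(z)\leq g_k\), at least one of
which occurs. Each \(g_k-f_j\) lies in the cone generated by \(P\).
Subdivide the dual cone of \(P\) so that on each affine piece there are
a largest \(f_j\) and a smallest \(g_k\). Over such a piece \(X\) is
strict \'etale over an annulus as in Lemma~\ref{lem:vanishing}. The
induction hypothesis allows us to apply that lemma.
\end{proof}

\subsection{Pullbacks from the small site}

\begin{lemma}\label{lem:pullback}
Let \(G\in\Sp(S_{\letop})\) be killed by a power of \(\ell\). Suppose
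that \(\pi_iG=0\) for \(i\gg0\), or that \(S\) is of finite type over
\(\Z[1/\ell]\). Then \(\eta_\sharp G\) is \(\bx\)-invariant.
\end{lemma}

\begin{proof}
We compare the sections over \(X\) and \(X\times\bx\). The question is
strict \'etale local, so let \(X\) be affine with a chart, and assume
that \(-1\) is a square on \(X\) if \(\ell=2\). By input (3), every
abelian sheaf on \(X_{\letop}\) is a filtered colimit of sheaves pulled
back from Noetherian stages, and cohomology commutes with the limit
\cite[VI, 8.7]{SGA4}. Input (2) therefore holds for \(X\). If
\(\pi_iG=0\) for \(i\gg0\), a given homotopy group of sections depends
only on a bounded truncation of \(G\). This proves the first case.

In the second case let \(X'\) be \(X\) or \(X\times\bx\), and let \(r\)
bound the ranks of \(\overline M_{X'}^\gp\). Every \(U\) log \'etale
over \(X'\) has ranks at most \(r\) and dimension at most
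\(\dim\underline X'+r\). The \'etale \(\ell\)-cohomological dimensions
of these schemes are bounded \cite[X, 6.2]{SGA4}. By input (4), the log
\'etale ones have a common bound \(c\). Let \(G'\) be the pullback of
\(G\) to \(X'\). The group \(\pi_i(\tau_{\leq k}G')(U)\) is then
independent of \(k>i+c\). So \(G'\to\lim_k\tau_{\leq k}G'\) is an
isomorphism on homotopy sheaves, hence an equivalence. Pullback commutes
with truncation, and the first case applies to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let \(\eta_!\) be the left adjoint of
\(\eta^*:\mathcal R(S)\to\mathcal D(S)\). By
Proposition~\ref{prop:conservative}, we need only show that the unit
\(G\to\eta^*\eta_!G\) is an equivalence. The functor \(\eta_!\) commutes
with pullback, since \(\eta^*\) commutes with direct image. Along a log
smooth map, pullback on \(\mathcal R\) is restriction. In particular the
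question is Zariski local, and we may assume that \(S\) is affine with a
chart.

If \(S\) is of finite type over \(\Z[1/\ell]\), apply
Lemma~\ref{lem:pullback} to \(G/\ell\). It shows that
\((\eta_\sharp G)^\wedge_\ell\) is \(\bx\)-invariant. This object is
then \(\eta_!G\), and its restriction is \(G\).

In general we follow the passage to the limit in the proof of
\cite[Theorem~3.1]{Bachmann}. By input (3), presheaves over \(S\) are
compatible systems of presheaves over the \(S_\alpha\). Direct image
preserves hyperdescent, \(\bx\)-invariance, and \(\ell\)-completeness.
Thus \(\mathcal R(S)\) and \(\mathcal D(S)\) are full subcategories of
\(\lim_\alpha\mathcal R(S_\alpha)\) and
\(\lim_\alpha\mathcal D(S_\alpha)\). These limits are equivalent by the
finite-type case, so \(\eta^*\) is fully faithful over \(S\).

The cofiber \(C\) of the unit consequently satisfies \(\eta_!C=0\).
Every map from \(C/\ell\) to an object in the image of \(\eta^*\) is
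then zero. By Lemma~\ref{lem:pullback}, that image contains
\(\tau_{\leq k}(C/\ell)\) for every \(k\). All these truncations
vanish, so \(C/\ell=0\) and \(C=0\).

Finally, apply the equivalence over each log smooth
\(\varphi:X\to S\). Compatibility with pullback identifies the
restriction of \(\eta_!G\) to \(X_{\letop}\) with
\((\varphi^*G)^\wedge_\ell\). Hence
\(\eta_!G\simeq(\eta_\sharp G)^\wedge_\ell\).
\end{proof}

\section{Change of topology}\label{sec:topology}

Let \(S\) be ordinary and \(F\in\logSH^\eff_{\detop}(S)\). The reduction
to root covers follows \cite[\S7]{Chen}. The identities of
Lemma~\ref{lem:powers} take the place of transfers.

\begin{lemma}\label{lem:complete}
If \(F\) is \(\ell\)-complete, its restriction to \(S[1/\ell]\) is a log
\'etale hypersheaf.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:nisnevich} gives \(F(X)\simeq F(X^\circ)\) there.
Taking interiors turns log \'etale hypercovers into \'etale
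hypercovers.
\end{proof}

\begin{lemma}\label{lem:root}
Let \(m\) be invertible on \(Y\in\lSm/S\). Suppose that \(Y\) carries a
primitive \(m\)-th root of unity \(\zeta\) that is a square. Let \(X\)
be strict \'etale over \(Y\times\A_\N\), and let \(X'\to X\) be the
pullback of the \(m\)-th power map of \(\A_\N\). Then
\(F(X)\simeq F(X')^{h\mu_m}\).
\end{lemma}

\begin{proof}
We may work over \(S[1/m]\). The assertion holds for
\(\prod_{\ell\mid m}F^\wedge_\ell\) by Lemma~\ref{lem:complete}.
Replacing \(F\) by the fiber of its map to this product, we may assume
that \(m\) acts invertibly on \(F\). Homotopy fixed points then have the
invariants as their homotopy groups.

The fiber \(C(X)\) of the comparison map vanishes over \(Y\times\Gm\) by
strict \'etale descent. By Lemma~\ref{lem:excision} we may take
\(X=Y\times\A_\N\). The analogous fiber for the power map of
\(Y\times L\) is the sum of two copies of \(C(X)\), one for each chart.
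It therefore suffices to show that \(\mu_m\) acts trivially on
\(\pi_iF(Y\times L)\) and that \(s\mapsto s(z^m)\) is bijective.

Lemma~\ref{lem:powers}(1) gives \((\zeta^*-1)^2=0\). Thus
\(1=(\zeta^*)^m=1+m(\zeta^*-1)\), and the action is trivial. The power
map fixes the classes coming from \(Y\). On the complementary summand
\(\{s:s(1)=0\}\), write \(\psi_js=s(z^j)\). Lemma~\ref{lem:powers}(2)
gives
\[
 \psi_{j+2}=\psi_j+\psi_2,\qquad \psi_2^2=\psi_4=2\psi_2 .
\]
If \(m=2k+1\), then \(\psi_m=1+k\psi_2\) and \(\psi_m(m-k\psi_2)=m\). If
\(m\) is even, then \(-1=\zeta^{m/2}\) is a square. Part (3) of the
lemma gives \(\psi_{-1}=-1\), so \(\psi_2=2\) and \(\psi_m=m\). In both
cases \(\psi_m\) is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Let \(K\) be the fiber of the map from \(F\) to its log \'etale
hypersheafification. It is a dividing \'etale hypersheaf.
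Lemma~\ref{lem:complete} shows that \(K/\ell\) vanishes over
\(S[1/\ell]\). Hence \(m\) acts invertibly on \(K(X)\) whenever it is
invertible on \(X\). For \(X'\to X\) as in Lemma~\ref{lem:root} we have
\(K(X)\simeq K(X')^{h\mu_m}\), since this holds for \(F\) and for its
hypersheafification. So \(\pi_iK(X)\to\pi_iK(X')\) is injective.

A class in \(\pi_iK(X)\) vanishes on some log \'etale cover. After a log
blow-up this cover is Kummer \cite[Theorem~III.2.6.7]{Ogus}. After a
toric resolution and a strict \'etale localization, \(X\) is strict
\'etale over \(V\times\A_\N^r\) with \(V\) smooth. Localizing further,
we may refine the cover by adjoining \(m\)-th roots of the \(r\)
coordinates, with \(m\) invertible \cite[Corollary~3.6]{Illusie}. We may
also assume that \(V\) carries the root of unity required in
Lemma~\ref{lem:root}. Adjoining the roots one at a time and using
injectivity, we see that the class vanishes dividing \'etale locally.
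Thus \(K=0\).
\end{proof}

\section{Transfers, complexes, and sheaves}\label{sec:consequences}

\begin{corollary}[Motives with transfers]\label{cor:transfers}
Let \(k\) be any field and \(nR=0\), with \(n\) invertible in \(k\).
The trivial log structure induces an equivalence
\[
 \DM^\eff(k,R)\xrightarrow{\sim}\logDM^\eff_{\dNis}(k,R),
\]
whose inverse sends \(M(X)\) to \(M(X^\circ)\). If \(k\) is perfect,
smooth projective schemes generate both categories.
\end{corollary}

\begin{proof}
For a log motive \(E\), the presheaf
\(X\mapsto\R\Hom(M(X),E)\) gives an object of \(\logSH^\eff(k)\). It is
a finite sum of objects killed by powers of primes dividing \(n\).
Theorem~\ref{thm:nisnevich} gives \(M(X\times\A^1)\simeq M(X)\) and
\(M(X^\circ)\simeq M(X)\).

The rest is formal, as in \cite[\S6.3]{Chen}. The trivial log structure
and the interior define functors on finite correspondences. Their
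derived left extensions respect descent and the projection relations,
so they induce functors \(I\) and \(J\) on motives. We have
\(JI\simeq\mathrm{id}\). The inclusions of interiors give a map
\(IJ\to\mathrm{id}\) that is an equivalence on the generators \(M(X)\).
The last assertion is known for \(\DM^\eff(k,R)\) when the exponential
characteristic is invertible in \(R\)
\cite[Corollary~3.5.5]{Voevodsky} \cite{Bondarko}.
\end{proof}

\begin{corollary}[Complexes]\label{cor:complexes}
Let \(nR=0\), with \(n\) invertible on \(S\). Then \(\eta_\sharp\)
identifies \(D(S_{\letop},R)\) with the \(\bx\)-invariant objects in the
unbounded derived category of log \'etale sheaves of \(R\)-modules on
\(\lSm/S\).
\end{corollary}

\begin{proof}
Decompose \(R\) according to the primes dividing \(n\). Both
\(\eta_\sharp\) and \(\eta^*\) commute with passage to the underlying
hypersheaves of spectra. These are killed by a power of \(\ell\), hence
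are \(\ell\)-complete. Now apply Theorem~\ref{thm:rigidity}.
\end{proof}

\begin{corollary}[Sheaves]\label{cor:sheaves}
Let \(A\) be a log \'etale abelian sheaf on \(\lSm/S\) with
\(\bx\)-invariant cohomology. Suppose that every section is locally
killed by an integer invertible on its domain. Then
\(\eta_\sharp\eta^*A\to A\) is an isomorphism.
\end{corollary}

\begin{proof}
The kernel and cokernel have the same torsion property as \(A\). Apply
Theorem~\ref{thm:rigidity} over \(S[1/\ell]\) to the derived quotient
\(A/\ell\). It shows that \(\ell\) acts bijectively on the kernel and
cokernel over \(S[1/\ell]\). This holds for every \(\ell\), so both
vanish.
\end{proof}

\begin{remark}[Scope of the hypotheses]
Invertibility of \(\ell\) cannot be omitted from
Theorem~\ref{thm:rigidity}. Over a perfect field of characteristic
\(\ell\), the cofiber of Frobenius on \(\R\Gamma(-,\mathcal O)\) is a
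nonzero object of \(\mathcal R(S)\) that vanishes on the small site.
Theorem~\ref{thm:topology} concerns ordinary bases, since a logarithmic
base has Kummer covers of its own. We do not know whether the hypothesis
of Theorem~\ref{thm:translation} can be weakened to the equality
\(s(0)=s(\infty)\) for all classes on the projective line.
\end{remark}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas},
Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem{Ayoub} J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques
rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).

\bibitem{Bachmann} T.~Bachmann, \emph{Remarks on \'etale motivic stable
homotopy theory}, with an appendix by T.~Bachmann and M.~Hoyois,
arXiv:2104.06002.

\bibitem{BCKS} F.~Binda, J.~Cao, W.~Kai, and R.~Sugiyama, \emph{Torsion
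and divisibility for reciprocity sheaves and 0-cycles with modulus},
J. Algebra 469 (2017), 437--463.

\bibitem{BPO} F.~Binda, D.~Park, and P.~A.~\O stv\ae r,
\emph{Triangulated categories of logarithmic motives over a field},
Ast\'erisque 433 (2022).

\bibitem{BPOh} F.~Binda, D.~Park, and P.~A.~\O stv\ae r,
\emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem{Bondarko} M.~V.~Bondarko, \emph{\(\Z[1/p]\)-motivic resolution
of singularities}, Compos. Math. 147 (2011), 1434--1446.

\bibitem{Burghardt} V.~Burghardt, \emph{Loyalty of the affine line in
motivic homotopy theory}, arXiv:2610.11802.

\bibitem{Chen} X.~Chen, \emph{Logarithmic Suslin rigidity and
comparisons of logarithmic motives}, arXiv:2611.39983.

\bibitem{Illusie} L.~Illusie, \emph{An overview of the work of
K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale
cohomology}, Ast\'erisque 279 (2002), 271--322.

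\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of
Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory,
Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem{Matsumoto} K.~Matsumoto, \emph{Voevodsky motives and motives
with modulus with finite coefficients in characteristic zero},
arXiv:2609.36714.

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{\(\A^1\)-homotopy theory
of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{Nakayama} C.~Nakayama, \emph{Logarithmic \'etale cohomology,
II}, Adv. Math. 314 (2017), 663--725.

\bibitem{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic
geometry}, Cambridge Univ. Press, 2018.

\bibitem{Olsson} M.~Olsson, \emph{Logarithmic geometry and algebraic
stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 747--791.

\bibitem{ParkA1} D.~Park, \emph{\(\A^1\)-homotopy theory of log
schemes}, arXiv:2205.14750.

\bibitem{ParkKet} D.~Park, \emph{Six-functor formalism for Kummer
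\'etale cohomology of log schemes}, arXiv:2608.29386.

\bibitem{ParkMS} D.~Park, \emph{Motivic spectra are logarithmic},
arXiv:2612.15717.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{Voevodsky} V.~Voevodsky, \emph{Triangulated categories of
motives over a field}, in Cycles, transfers, and motivic homology
theories, Ann. of Math. Stud. 143, 2000, 188--238.

\bibitem{Weibel} C.~Weibel, \emph{Mayer--Vietoris sequences and module
structures on \(NK_*\)}, Lecture Notes in Math. 854, Springer, 1981,
466--493.

\end{thebibliography}
\end{document}
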